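\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BK{\mathbb K}
\def\LG{\mathrm{LG}}
\def\End{\mathrm{End}}
\def\tr{\mathrm{tr}}
\def\cl{\mathrm{cl}}
\def\diag{\mathrm{diag}}
\def\bc{\mathbf c}
\def\hs{\overline{s}}
\def\ve{\varepsilon}

\begin{document}

\title{Colored Burau matrices and the equality $V_1=\LG$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $V_1$-polynomial of Garoufalidis and Kashaev equals the Links--Gould polynomial on all oriented links. Each of the two $R$-matrices is built, by the same quadratic formula, from exterior powers of two-colored Burau matrices. This reduces the equality to a comparison of two $n\times n$ matrices, which a bidiagonal change of coordinates makes identical. The proof uses no skein theory, representation theory or computer calculation.
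\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Link polynomials via Burau matrices}

The Alexander polynomial of a closed braid is, up to normalization, a determinant formed from its Burau matrix~\cite{Burau}. Kauffman and Saleur~\cite{KS} observed that the $R$-matrix of this polynomial is the exterior power of a $2\times2$ Burau block, which explains why its state sum is a determinant. Both descriptions persist when the strands carry different variables; see Morton~\cite{Morton} for the colored Burau matrices and Murakami~\cite{Murakami} for the state sum. We use the case of two colors to compare two quantum invariants.

\subsection{The $\LG$ and $V_1$ polynomials}

The Links--Gould polynomial $\LG$ comes from a family of 4-dimensional representations of $U_q(\mathfrak{gl}(2|1))$~\cite{LG,DWKL}. Garoufalidis and Kashaev obtained a sequence $V_n$ of knot polynomials from a Nichols algebra of rank 2 and conjectured that $V_1=\LG$~\cite{GK}. The polynomial $V_1$ was extended to links in~\cite{GHKST}.

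The conjecture was proved by Garoufalidis, Harper, Kashaev, Kohli, Song and Tahar~\cite{Skein}, building on work of Marin and Wagner~\cite{MW}. They check by computer that both $R$-matrices satisfy three skein relations, one of which has 80 terms, and then show by a long reduction that these relations suffice to evaluate any link. More recently, Liu~\cite{Liu} identified every $V_n$ with a colored Links--Gould invariant in the case of knots. His argument passes through a completed Drinfeld double, a twist, and a change of Borel subalgebra of $\mathfrak{sl}(2|1)$.

\subsection{$\LG=V_1$ via colored Burau matrices}
\label{sub.main}

Our purpose is an elementary proof of the main theorem of~\cite{Skein}.

\begin{theorem}
\label{thm.main}
Every oriented link $L$ satisfies
\[
V_{1,L}(t_0,t_1)=\LG_L(t_0,t_1)\in\BZ[t_0^{\pm1},t_1^{\pm1}].
\]
\end{theorem}

The proof has two ingredients, which we state after fixing notation. Let $\BK$ be an algebraic closure of $\BQ(t_0,t_1)$. The $R$-matrices $R_V$ and $R_\LG$ are listed in Appendix~\ref{sec.R}. The second one involves square roots $a,b,Y\in\BK$, where
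\[
a^2=t_0,\qquad b^2=t_1,\qquad Y^2=(t_0-1)(1-t_1).
\]
Put $(u_0,u_1)=(t_0,t_1^{-1})$ and $(p_0,p_1)=(-a,b^{-1})$, so that $p_c^2=u_c$. Since $(1-u_0)(1-u_1)=(Y/b)^2$, we can choose $g_0,g_1\in\BK^\times$ with $g_c^2=1-u_c$ and $g_0g_1=Y/b$. For $c,d\in\{0,1\}$ define
\begin{equation}
\label{AB}
A_{cd}=\begin{pmatrix}1-u_c&u_c\\1&0\end{pmatrix},\qquad
B_{cd}=\begin{pmatrix}0&p_c\\p_d&g_cg_d\end{pmatrix},
\end{equation}
and set $(\lambda_{00},\lambda_{01},\lambda_{10},\lambda_{11})=(-1,-t_1,-1,t_1)$. Matrices act on column vectors.

The underlying spaces of $R_V$ and $R_\LG$ have bases $v_1,\dots,v_4$ and $w_1,\dots,w_4$. We regard them as a single $\BK$-vector space $U=U_0\oplus U_1$ by setting
\[
(v_1,v_2,v_3,v_4)=(w_3,w_1,w_4,w_2),\qquad
U_0=\langle v_1,v_2\rangle,\qquad U_1=\langle v_3,v_4\rangle .
\]
We call $v_1,v_3$ \emph{empty} and $v_2,v_4$ \emph{occupied}. A \emph{coloring} is a sequence $\bc=(c_1,\dots,c_n)\in\{0,1\}^n$. The space $U^{\otimes n}$ is the direct sum of the spaces $U_\bc=U_{c_1}\otimes\dots\otimes U_{c_n}$, and we write $\Pi_\bc$ for the projections. We identify each $U_\bc$ with the exterior algebra $\Lambda(\BK^n)$: the basis tensor with occupied positions $j_1<\dots<j_k$ corresponds to $e_{j_1}\wedge\dots\wedge e_{j_k}$. An $n\times n$ matrix $M$ induces an algebra endomorphism $\Lambda(M)$ of $\Lambda(\BK^n)$.

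The first ingredient is a common formula for the two $R$-matrices.

\begin{lemma}
\label{lem.shape}
Let $S_V,S_\LG\in\End(U\otimes U)$ send $U_{cd}$ to $U_{dc}$ by
\begin{equation}
\label{S}
S_V|_{U_{cd}}=\lambda_{cd}\,\Lambda(A_{cd}),\qquad
S_\LG|_{U_{cd}}=(-b)^{c-d}\lambda_{cd}\,\Lambda(B_{cd}).
\end{equation}
Then both $(R,S)=(R_V,S_V)$ and $(R,S)=(R_\LG,S_\LG)$ satisfy
\begin{equation}
\label{shape}
R=S+(S^2-1)\Pi_{10},\qquad R^{-1}=S^{-1}+(S^{-2}-1)\Pi_{01}.
\end{equation}
\end{lemma}

The second ingredient compares the matrices~\eqref{AB} along a braid. By a \emph{word} we mean a word in the Artin generators $s_1,\dots,s_{n-1}$ and their inverses $\hs_i$. Words act on colorings from the left, with $s_i$ and $\hs_i$ both exchanging $c_i$ and $c_{i+1}$. Define $n\times n$ matrices $A(\gamma,\bc)$ by
\begin{gather*}
A(s_i,\bc)=1_{i-1}\oplus A_{c_ic_{i+1}}\oplus1_{n-i-1},\qquad
A(\hs_i,\bc)=A(s_i,s_i\bc)^{-1},\\
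A(\gamma\delta,\bc)=A(\gamma,\delta\bc)\,A(\delta,\bc).
\end{gather*}
The same rules define matrices $B(\gamma,\bc)$, and scalars $\lambda(\gamma,\bc)$ starting from $\lambda(s_i,\bc)=\lambda_{c_ic_{i+1}}$. Let $M'$ denote $M$ without its first row and first column.

\begin{proposition}
\label{prop.det}
If $\gamma\bc=\bc$, then $A=A(\gamma,\bc)$ and $B=B(\gamma,\bc)$ satisfy
\[
\det(1-A)=\det(1-B)=0,\qquad
\det(1-B')=u_{c_2}\cdots u_{c_n}\det(1-A').
\]
\end{proposition}

Lemma~\ref{lem.shape} expands the two invariants as sums of such determinants, indexed by the same colored words. Proposition~\ref{prop.det} shows that the sums agree term by term.

The authors of~\cite{Skein} turned to skein theory because they found no conjugacy between the two $R$-matrices. Our argument also supplies an explicit intertwiner.

\begin{corollary}
\label{cor.rep}
For each $n$, the representations of the $n$-strand braid group defined by $R_V$ and $R_\LG$ are isomorphic over $\BK$.
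\end{corollary}

\begin{remark}
Several of the tools are borrowed. Exterior powers of Burau matrices were applied to specializations of $\LG$ by Kohli~\cite{Kohli}, following~\cite{KS}. The work closest in method is that of Harper and Kohli~\cite{HK}, who write $V_1$ as a coupling of two Burau determinants with one variable per crossing. It is continued in~\cite{CHKT}, where a two-coloring with holonomies $t_0^{-1}$ and $t_1$ also appears. Those two papers take Theorem~\ref{thm.main} as an input.

The splitting $U=U_0\oplus U_1$ is suggested by restriction to $\mathfrak{gl}(1|1)$, and by the principle that a change of Borel subalgebra twists the $R$-matrix~\cite{KT}, a change that is also made in~\cite{Liu}. Proposition~\ref{prop.det} is a matrix form of the classical comparison between the over and under presentations of a knot group~\cite{TF}. What we add is formula~\eqref{shape} and its use in proving Theorem~\ref{thm.main}.
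\end{remark}

\begin{remark}
The completeness of the cubic skein theory of~\cite{Skein}, and its application there to the ADO invariant, are separate results. We neither use nor reprove them.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec.burau} proves Proposition~\ref{prop.det}. Section~\ref{sec.inv} recalls the definition of the invariants and deduces Theorem~\ref{thm.main} and Corollary~\ref{cor.rep}. Appendix~\ref{sec.R} lists the $R$-matrices and proves Lemma~\ref{lem.shape}.

\section{Colored Burau matrices}
\label{sec.burau}

\subsection{A common form}

We introduce two systems of coordinates for $x\in\BK^n$. The first is $z=Px$, where
\[
z_j=x_j-x_{j+1}\quad(j<n),\qquad z_n=x_n .
\]
The second depends on a coloring. It is $z=Q_\bc x$, where
\[
y_j=\frac{x_j}{g_{c_j}\,p_{c_1}\cdots p_{c_j}},\qquad
z_j=y_j-u_{c_{j+1}}y_{j+1}\quad(j<n),\qquad z_n=y_n .
\]
Both $P$ and $Q_\bc$ are invertible and upper bidiagonal.

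\begin{lemma}
\label{lem.Z}
For every word $\gamma$ and coloring $\bc$,
\[
P\,A(\gamma,\bc)\,P^{-1}=Q_{\gamma\bc}\,B(\gamma,\bc)\,Q_\bc^{-1},
\]
and this matrix fixes the last basis vector $e_n$.
\end{lemma}

\begin{proof}
Both assertions pass to inverses and products, so we may take $\gamma=s_i$. Write $(c,d)=(c_i,c_{i+1})$, and mark by a tilde the coordinates after the crossing, formed with the coloring $s_i\bc$. We claim that both matrices act by
\begin{equation}
\label{Z}
\tilde z_{i-1}=z_{i-1}+u_cz_i,\qquad
\tilde z_i=-u_cz_i,\qquad
\tilde z_{i+1}=z_{i+1}+z_i,
\end{equation}
and leave the other $z_j$ unchanged. (Omit the first equation if $i=1$. Up to conventions, this is the reduced colored Burau matrix of~\cite{Morton}.) Since $i<n$, the map~\eqref{Z} fixes $e_n$.

For $A$ we have $\tilde x_i=x_i-u_cz_i$ and $\tilde x_{i+1}=x_i=x_{i+1}+z_i$, and the other $x_j$ do not change. This gives~\eqref{Z}.

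For $B$ we have $\tilde x_i=p_cx_{i+1}$ and $\tilde x_{i+1}=p_dx_i+g_cg_dx_{i+1}$. With $\pi=p_{c_1}\cdots p_{c_{i-1}}$, substitute
\[
(x_i,x_{i+1})=\pi\,(g_cp_c\,y_i,\ g_dp_cp_d\,y_{i+1}),\qquad
(\tilde x_i,\tilde x_{i+1})=\pi\,(g_dp_d\,\tilde y_i,\ g_cp_cp_d\,\tilde y_{i+1}).
\]
Using $p_c^2=u_c$, $g_d^2=1-u_d$ and $z_i=y_i-u_dy_{i+1}$, we obtain
\[
\tilde y_i=u_cy_{i+1},\qquad
\tilde y_{i+1}=y_i+(1-u_d)y_{i+1}=y_{i+1}+z_i,
\]
and the other $y_j$ do not change. Hence $\tilde z_{i+1}=z_{i+1}+z_i$, and
\begin{align*}
\tilde z_{i-1}&=y_{i-1}-u_d\tilde y_i=(y_{i-1}-u_cy_i)+u_c(y_i-u_dy_{i+1})=z_{i-1}+u_cz_i,\\
\tilde z_i&=\tilde y_i-u_c\tilde y_{i+1}=-u_cz_i. \qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition~\ref{prop.det}}

Let $Z$ be the matrix in Lemma~\ref{lem.Z}, and let $(M,T)$ be either $(A,P)$ or $(B,Q_\bc)$. Since $\gamma\bc=\bc$, in both cases
\[
1-M=T^{-1}(1-Z)\,T .
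\]
The last column of $1-Z$ is zero, so $\det(1-M)=0$.

Let $N$ be $1-Z$ without its first row and last column, and let $T^\circ$ be $T$ without its last row and first column. Because $T$ is upper triangular and the last column of $1-Z$ is zero, deleting the first row and column in the display gives
\[
1-M'=(T')^{-1}N\,T^\circ .
\]
As $T$ is bidiagonal, $T^\circ$ is lower triangular with diagonal entries $T_{j-1,j}$. Therefore
\[
\det(1-M')=\det N\cdot\prod_{j=2}^n\frac{T_{j-1,j}}{T_{jj}} .
\]
The $j$-th ratio is $-1$ for $T=P$ and $-u_{c_j}$ for $T=Q_\bc$, while $N$ is the same in both cases. \qed

\section{The $\LG$ and $V_1$ link invariants}
\label{sec.inv}

\subsection{Definitions}

For an invertible $R\in\End(U\otimes U)$ and a word $\beta$, let $\rho_R(\beta)\in\End(U^{\otimes n})$ be the product obtained by letting $s_i$ and $\hs_i$ act as $R$ and $R^{-1}$ on the factors $i,i+1$. The enhancements of the two $R$-matrices are
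\[
h_V=\diag(-1,1,1,-1),\qquad h_\LG=\diag(t_0^{-1},-t_1,-t_0^{-1},t_1),
\]
in the bases $(v_i)$ and $(w_i)$ respectively. For $*\in\{V,\LG\}$ and $X\in\End(U^{\otimes n})$ put
\[
\cl_*(X)=\tr_{2,\dots,n}\bigl((1\otimes h_*^{\otimes(n-1)})X\bigr)\in\End(U).
\]
If $L$ is the closure of $\beta$, the invariants are defined by
\begin{equation}
\label{def}
\cl_V(\rho_{R_V}(\beta))=V_{1,L}\cdot 1_U,\qquad
\cl_\LG(\rho_{R_\LG}(\beta))=\LG_L\cdot 1_U .
\end{equation}
That these operators are scalars depending only on $L$ is part of the construction of the invariants; see~\cite[Rem.~2.3, Sec.~3]{GHKST} and~\cite{LG,DWKL}. Our conventions are those of~\cite[Sec.~3]{Skein}. We will show directly that the two operators in~\eqref{def} coincide, so this fact is needed for only one of them.

\subsection{Closing a colored word}

Set $\ve_0=-1$ and $\ve_1=1$. In the basis (empty, occupied) of $U_c$,
\begin{equation}
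\label{h}
h_V|_{U_c}=\ve_c\,\diag(1,-1),\qquad
h_\LG|_{U_c}=\ve_cu_c^{-1}\,\diag(1,-1).
\end{equation}

For a $2\times2$ matrix $M$, the algebra map $\Lambda(1_{i-1}\oplus M\oplus1_{n-i-1})$ acts as $\Lambda(M)$ on the tensor factors $i,i+1$ and as the identity on the others. Also, $\omega(\bc)=\sum_jjc_j$ satisfies $\omega(s_i\bc)-\omega(\bc)=c_i-c_{i+1}$. So by~\eqref{S}, a word $\gamma$ in $S_V$ or $S_\LG$ sends $U_\bc$ to $U_{\gamma\bc}$ by
\begin{equation}
\label{words}
\begin{aligned}
\rho_{S_V}(\gamma)|_{U_\bc}&=\lambda(\gamma,\bc)\,\Lambda(A(\gamma,\bc)),\\
\rho_{S_\LG}(\gamma)|_{U_\bc}&=(-b)^{\omega(\gamma\bc)-\omega(\bc)}\,\lambda(\gamma,\bc)\,\Lambda(B(\gamma,\bc)).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem.close}
For every word $\gamma$ and coloring $\bc$,
\[
\cl_V\bigl(\rho_{S_V}(\gamma)\Pi_\bc\bigr)=\cl_\LG\bigl(\rho_{S_\LG}(\gamma)\Pi_\bc\bigr).
\]
\end{lemma}

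\begin{proof}
Suppose $\gamma\bc\ne\bc$. These colorings are permutations of each other, so they differ in some position $j\ge2$, and both partial traces vanish.

Suppose $\gamma\bc=\bc$, and let $M$ be $A=A(\gamma,\bc)$ or $B=B(\gamma,\bc)$. Consider the partial trace of $\Lambda(M)\in\End(U_\bc)$ over the factors $2,\dots,n$, each weighted by $\diag(1,-1)$. It is a diagonal operator on $U_{c_1}$, because $\Lambda(M)$ preserves degree. The diagonal entries of $\Lambda(M)$ are the principal minors $\det M_I$ for $I\subset\{1,\dots,n\}$, and $\sum_I(-1)^{|I|}\det M_I=\det(1-M)$. Hence the empty and occupied entries of the partial trace are
\[
\sum_{I\not\ni1}(-1)^{|I|}\det M_I=\det(1-M'),\qquad
\sum_{I\ni1}(-1)^{|I|-1}\det M_I=\det(1-M')-\det(1-M).
\]
By Proposition~\ref{prop.det}, both equal $\det(1-M')$. By~\eqref{h} and~\eqref{words}, the two sides of the lemma are therefore
\begin{equation}
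\label{terms}
\lambda(\gamma,\bc)\prod_{j=2}^n\ve_{c_j}\cdot\det(1-A')\,\Pi_{c_1}
\qquad\text{and}\qquad
\lambda(\gamma,\bc)\prod_{j=2}^n\frac{\ve_{c_j}}{u_{c_j}}\cdot\det(1-B')\,\Pi_{c_1}.
\end{equation}
These agree, again by Proposition~\ref{prop.det}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

Let $(R,S)$ be either pair in Lemma~\ref{lem.shape}. On each $U_{cd}$, the operator $R^{\pm1}$ equals $S^{\pm1}$ or $S^{\pm1}+S^{\pm2}-1$, and the choice depends only on $c$, $d$ and the sign. Moreover, $\rho_S(\gamma)$ sends $U_\bc$ to $U_{\gamma\bc}$. Expanding a word $\beta$ letter by letter thus gives a finite sum
\[
\rho_R(\beta)=\sum_{\gamma,\bc}m_{\gamma,\bc}\,\rho_S(\gamma)\,\Pi_\bc ,
\]
with integers $m_{\gamma,\bc}$ that are the same for the two pairs. Lemma~\ref{lem.close} now yields
\[
\cl_V(\rho_{R_V}(\beta))=\cl_\LG(\rho_{R_\LG}(\beta)).
\]
Every oriented link $L$ is a braid closure, so $V_{1,L}=\LG_L$ by~\eqref{def}.

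Finally, $\lambda_{cd}$ and $\det A_{cd}=-u_c$ are units of $\BZ[t_0^{\pm1},t_1^{\pm1}]$. So $S_V^{\pm1}$ has entries in this ring, and by~\eqref{shape} so does $R_V^{\pm1}$. The same is true of $h_V$, and hence $V_{1,L}\in\BZ[t_0^{\pm1},t_1^{\pm1}]$. \qed

\begin{proof}[Proof of Corollary~\ref{cor.rep}]
Let $\Phi$ act on each $U_\bc$ as $(-b)^{\omega(\bc)}\Lambda(Q_\bc^{-1}P)$. It is invertible and commutes with every $\Pi_\bc$. By Lemma~\ref{lem.Z} and~\eqref{words}, $\Phi\rho_{S_V}(\gamma)=\rho_{S_\LG}(\gamma)\Phi$ for all $\gamma$. The expansion above then gives $\Phi\rho_{R_V}(\beta)=\rho_{R_\LG}(\beta)\Phi$.
\end{proof}

\begin{remark}
As an illustration, take $\beta=s_1^3$ and $c_1=0$. The terms that survive closure are $S^3$ on $U_{00}$ and $S^4-S^2$ on $U_{01}$. Formula~\eqref{terms} gives
\[
(1-t_0+t_0^2)+t_1(1-t_0)(t_0+t_1)-t_1(1-t_0),
\]
which is the Links--Gould polynomial of the right-handed trefoil.
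\end{remark}

\appendix

\section{The $R$-matrices and the proof of Lemma~\ref{lem.shape}}
\label{sec.R}

The table lists the two $R$-matrices of~\cite[App.~A]{Skein}, with $r=1$ in $R_V$ as in that paper. Here $v_{ij}=v_i\otimes v_j$ and $w_{ij}=w_i\otimes w_j$. We have only reordered the entries and added brackets. Each group of rows runs through the basis of $U_{cd}$ in the order $1,e_1,e_2,e_1\wedge e_2$.

{\footnotesize
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
cd & R_V & R_\LG\\ \hline
00 & v_{11}\mapsto -v_{11} & w_{33}\mapsto -w_{33}\\
   & v_{21}\mapsto (t_0-1)v_{21}-v_{12} & w_{13}\mapsto a\,w_{31}\\
   & v_{12}\mapsto -t_0v_{21} & w_{31}\mapsto a\,w_{13}+(t_0-1)w_{31}\\
   & v_{22}\mapsto t_0v_{22} & w_{11}\mapsto t_0w_{11}\\ \hline
01 & v_{13}\mapsto -t_1v_{31} & w_{34}\mapsto b\,w_{43}\\
   & v_{23}\mapsto (t_0-1)t_1v_{41}-t_1v_{32} & w_{14}\mapsto w_{41}\\
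   & v_{14}\mapsto -t_0t_1v_{41} & w_{32}\mapsto -ab\,w_{23}+Yw_{41}\\
   & v_{24}\mapsto t_0t_1v_{42} & w_{12}\mapsto a\,w_{21}\\ \hline
10 & v_{31}\mapsto -v_{13}+[(t_1-1)v_{31}] & w_{43}\mapsto b\,w_{34}+[(t_1-1)w_{43}]\\
   & v_{41}\mapsto (t_1^{-1}-1)v_{23}-v_{14} & w_{23}\mapsto -ab\,w_{32}\\
   & \qquad\quad{}+[(t_0+t_1-2)v_{41}+(t_1-1)v_{32}] & \qquad\quad{}+[(t_0t_1-1)w_{23}-abYw_{41}]\\
   & v_{32}\mapsto -t_1^{-1}v_{23}+[(1-t_0)v_{41}] & w_{41}\mapsto w_{14}+Yw_{32}+[-abYw_{23}+Y^2w_{41}]\\
   & v_{42}\mapsto t_1^{-1}v_{24}+[(t_0-1)v_{42}] & w_{21}\mapsto a\,w_{12}+[(t_0-1)w_{21}]\\ \hline
11 & v_{33}\mapsto t_1v_{33} & w_{44}\mapsto t_1w_{44}\\
   & v_{43}\mapsto (t_1-1)v_{43}+t_1v_{34} & w_{24}\mapsto b\,w_{42}\\
   & v_{34}\mapsto v_{43} & w_{42}\mapsto b\,w_{24}+(t_1-1)w_{42}\\
   & v_{44}\mapsto -v_{44} & w_{22}\mapsto -w_{22}
\end{array}
\]
}

\begin{proof}[Proof of Lemma~\ref{lem.shape}]
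In the order of the table, $\Lambda(M)=(1)\oplus M\oplus(\det M)$. The terms outside brackets send $U_{cd}$ to $U_{dc}$, and one reads off that they are the blocks~\eqref{S}. For $R_\LG$, note that the scalars $(-b)^{c-d}\lambda_{cd}$ are $-1,b,b,t_1$, and that their products with $B_{00},B_{01},B_{10},B_{11}$ are
\[
\begin{pmatrix}0&a\\a&t_0-1\end{pmatrix},\quad
\begin{pmatrix}0&-ab\\1&Y\end{pmatrix},\quad
\begin{pmatrix}0&1\\-ab&Y\end{pmatrix},\quad
\begin{pmatrix}0&b\\b&t_1-1\end{pmatrix}.
\]

The bracketed terms form an endomorphism of $U_{10}$. On that space,
\begin{align*}
S_V^2&=t_1\Lambda(A_{01}A_{10})
=(t_1)\oplus\begin{pmatrix}t_0+t_1-1&1-t_0\\t_1-1&1\end{pmatrix}\oplus(t_0),\\
S_\LG^2&=t_1\Lambda(B_{01}B_{10})
=(t_1)\oplus\begin{pmatrix}t_0t_1&-abY\\-abY&1+Y^2\end{pmatrix}\oplus(t_0).
\end{align*}
Subtracting the identity gives exactly the bracketed terms, which proves the formula for $R$. On $U_{01}\oplus U_{10}$ the formula for $R^{-1}$ follows from
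\[
\begin{pmatrix}0&S\\S&S^2-1\end{pmatrix}
\begin{pmatrix}S^{-2}-1&S^{-1}\\S^{-1}&0\end{pmatrix}
=\begin{pmatrix}1&0\\0&1\end{pmatrix},
\]
and on $U_{00}\oplus U_{11}$ we have $R=S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Burau}
W.~Burau, \emph{\"Uber Zopfgruppen und gleichsinnig verdrillte Verkettungen}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 179--186.

\bibitem{CHKT}
M.~Chrisman, M.~Harper, B.-M.~Kohli and G.~Tahar, \emph{Deformed Alexander models of the Links--Gould invariant}, arXiv:2611.37629.

\bibitem{DWKL}
D.~De Wit, L.~H.~Kauffman and J.~R.~Links, \emph{On the Links--Gould invariant of links}, J. Knot Theory Ramifications \textbf{8} (1999), 165--199.

\bibitem{Skein}
S.~Garoufalidis, M.~Harper, R.~Kashaev, B.-M.~Kohli, J.~Song and G.~Tahar, \emph{Skein theory for the Links--Gould polynomial}, arXiv:2505.19251.

\bibitem{GHKST}
S.~Garoufalidis, M.~Harper, B.-M.~Kohli, J.~Song and G.~Tahar, \emph{Extending knot polynomials of braided Hopf algebras to links}, arXiv:2505.01398.

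\bibitem{GK}
S.~Garoufalidis and R.~Kashaev, \emph{Multivariable knot polynomials from braided Hopf algebras with automorphisms}, arXiv:2311.11528.

\bibitem{HK}
M.~Harper and B.-M.~Kohli, \emph{A coupled determinant model for the Links--Gould invariant} (also titled \emph{The Links--Gould polynomial of an alternating link is alternating}), arXiv:2610.18803.

\bibitem{KS}
L.~H.~Kauffman and H.~Saleur, \emph{Free fermions and the Alexander--Conway polynomial}, Comm. Math. Phys. \textbf{141} (1991), 293--327.

\bibitem{KT}
S.~M.~Khoroshkin and V.~N.~Tolstoy, \emph{Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan--Weyl realizations for quantum affine algebras}, arXiv:hep-th/9404036.

\bibitem{Kohli}
B.-M.~Kohli, \emph{On the Links--Gould invariant and the square of the Alexander polynomial}, arXiv:1506.05912.

\bibitem{LG}
J.~R.~Links and M.~D.~Gould, \emph{Two variable link polynomials from quantum supergroups}, Lett. Math. Phys. \textbf{26} (1992), 187--198.

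\bibitem{Liu}
J.~Liu, \emph{The $V_n$ invariants as colored Links--Gould invariants: a root--center approach}, arXiv:2608.28720.

\bibitem{MW}
I.~Marin and E.~Wagner, \emph{A cubic defining algebra for the Links--Gould polynomial}, Adv. Math. \textbf{248} (2013), 1332--1365.

\bibitem{Morton}
H.~R.~Morton, \emph{The multivariable Alexander polynomial for a closed braid}, arXiv:math/9803138.

\bibitem{Murakami}
J.~Murakami, \emph{A state model for the multi-variable Alexander polynomial}, Pacific J. Math. \textbf{157} (1993), 109--135.

\bibitem{TF}
G.~Torres and R.~H.~Fox, \emph{Dual presentations of the group of a knot}, Ann. of Math. (2) \textbf{59} (1954), 211--218.

\end{thebibliography}

\end{document}
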